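# Zeta-functions of meromorphic germs and Newton diagrams without resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gusein-Zade, Luengo and Melle-Hernández expressed the monodromy zeta-functions of a non-degenerate meromorphic germ $P/Q$ in terms of the Newton diagrams of $P$ and $Q$. We prove their formula by cutting the Milnor fibration along a dyadic grid, with no toric modification and no formula of A'Campo type.

## 1 Monodromies of a meromorphic germ

Let $P,Q:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ be non-zero holomorphic germs. The level sets of $f=P/Q$ are the members of the pencil $P-cQ=0$ with the base locus removed. As $c$ goes around zero or infinity, they undergo a monodromy. The following notions are due to Gusein-Zade, Luengo and Melle-Hernández [5].

DEFINITION 1 For $0<\eta\ll\delta\ll\varepsilon\ll1$, the *0-Milnor fibration* of $f$ is the map
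$$f:\ X(\varepsilon,\delta,\eta)=\{x:\ \|x\|\le\varepsilon,\ \|(P,Q)(x)\|\le\delta,\ Q(x)\ne0,\ |f(x)|=\eta\}\longrightarrow\{|c|=\eta\}.$$
If $\mathcal M$ is its fibre and $h$ its monodromy, then
$$\zeta_f^0(t)=\prod_q\det\big(\mathrm{id}-t\,h_*|H_q(\mathcal M;\mathbb C)\big)^{(-1)^q}.$$
The function $\zeta_f^\infty(t)$ is defined in the same way, with $\eta^{-1}\ll\delta$.

The main result of [5] (Theorem 3 there, Theorem 2 below) is a formula for these functions, analogous to that of Varchenko [14]. Its proof constructs a toric resolution from a unimodular subdivision and applies a meromorphic version of A'Campo's formula [1]. Nguyen and Takeuchi [12] reproved that version with nearby cycle functors. Gusev [6] recovered the result of [5] from a formula for deformations, applied to $P-cQ$. Matsui and Takeuchi [9] simplified Varchenko's argument by treating the coordinate tori separately. All these proofs pass through a modification and a theorem which localizes the zeta-function on its exceptional set.

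We use the pencil as in [6] and the coordinate tori as in [9], but replace both the modification and the localization theorem by one compactness argument (Lemma 4). On a small product of circles and dyadic annuli, a function is close, after rescaling, to one of its face polynomials. Unless the face has maximal dimension, the zero set of that polynomial is invariant under a two-dimensional torus and contributes nothing.

Besides textbook topology, we quote the local triviality of subanalytic maps and, in the last step, the formula for the Euler characteristic of a hypersurface in a torus. The proofs in [5] and [6] use that formula too. From [5] we take only the setting of Definition 1.

## 2 Zeta-functions via infinite cyclic coverings

In order to cut a fibration into pieces without checking that they are fibrations, we use infinite cyclic coverings, as in [11]. Let $X$ be a locally compact metrizable space with a continuous function $c:X\to\mathbb C^*$. Put
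$$\widetilde X=\{(x,\theta)\in X\times\mathbb R:\ c(x)=|c(x)|e^{2\pi i\theta}\},\qquad h(x,\theta)=(x,\theta-1).$$
Let $\mathcal H(X)$ be the compactly supported cohomology $H_c^*(\widetilde X;\mathbb C)$ together with the operator $h_*=(h^{-1})^*$.

DEFINITION 2 If $\mathcal H(X)$ is finite-dimensional, we say that $\zeta(X)$ *is defined* and put
$$\zeta(X)=\prod_q\det\big(\mathrm{id}-t\,h_*|H_c^q(\widetilde X;\mathbb C)\big)^{(-1)^{q+1}}.$$

We shall use three properties.

(a) The covering depends only on the homotopy class of $c$. Hence, if $X$ is trivially fibred over an interval, all the fibres have the same $\mathcal H$.

(b) If $A\subset X$ is closed, then $\zeta(X)=\zeta(A)\,\zeta(X\setminus A)$, and if two of these are defined, so is the third. This follows from the exact sequence of the pair.

(c) If $A\subset X$ is a *collar*, that is, a closed subset homeomorphic to some $A'\times[0,1)$, then $\mathcal H(X\setminus A)\to\mathcal H(X)$ is an isomorphism. Indeed, $\widetilde A\cong\widetilde{A'}\times[0,1)$ has no compactly supported cohomology.

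Let $T=(\mathbb C^*)^{l+1}$, $l\ge1$, with coordinates $y=(x_1,\dots,x_l,c)$. An integer covector $b$ defines the action $\lambda^by=(\lambda^{b_1}y_1,\dots,\lambda^{b_{l+1}}y_{l+1})$ of $\mathbb C^*$ on $T$. Let $S_b$ be the circle $|\lambda|=1$ acting in this way, and let $d(b)=b_{l+1}$.

LEMMA 1 *Let $b$ be primitive with $d=d(b)>0$, and let $X\subset T$ be a locally closed semialgebraic set invariant under $S_b$. Then*
$$\zeta(X)=(1-t^d)^{\chi_c(X/S_b)},$$
*where $\chi_c$ is the Euler characteristic with compact supports. If $X$ is also invariant under $S_{b'}$, with $b'$ independent of $b$, then $\zeta(X)=1$.*

*Proof.* After a monomial change of coordinates, $S_b$ rotates only the first coordinate, so $X=S^1\times X'$. Triangulate $X'$ as a finite union of open simplices $e$. On $S^1\times e$ the function $c$ is homotopic to $\lambda^d$. The covering of $S^1\times e$ therefore consists of $d$ copies of $\mathbb R\times e$. They are permuted cyclically by $h$, and $h^d$ is a translation. Thus $\zeta(S^1\times e)=(1-t^d)^{(-1)^{\dim e}}$, and (b) gives the formula.

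In the second case, choose the coordinates so that $S_b$ and $S_{b'}$ together generate all rotations of the first two coordinates. Then $X'=S^1\times X''$ and $\chi_c(X')=0$. □

Below, "subanalytic" means globally subanalytic. This class contains the semialgebraic sets and the graphs of functions analytic near a closed ball, restricted to that ball. Hardt's triviality theorem, cell decomposition and the Łojasiewicz inequality give the following (see [2]).

**(H)** *A continuous subanalytic map to $\mathbb R^k$ is a trivial fibration, possibly with empty fibre, over a region*
$$0<s_1<\psi_1,\quad 0<s_2<\psi_2(s_1),\quad\dots,\quad 0<s_k<\psi_k(s_1,\dots,s_{k-1}),$$
*where the $\psi_i$ are positive and continuous, and $\psi_2(s)>s^N$ for some integer $N>0$ and all small $s>0$.*

Call a *gauge* any continuous subanalytic function $\rho\ge0$, defined on a closed ball about $0\in\mathbb C^l$, which vanishes exactly at $0$. For a locally closed subanalytic set $Y\subset\mathbb C^l\times\mathbb C^*$, put
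$$Y(\rho,\varepsilon,\eta)=\{(x,c)\in Y:\ \rho(x)<\varepsilon,\ |c|=\eta\}.$$
The next two lemmas are the usual comparison of neighbourhoods (cf. [3]).

LEMMA 2 *For $\eta\ll\varepsilon\ll1$, the isomorphism class of $\mathcal H(Y(\rho,\varepsilon,\eta))$ does not depend on $\eta$, $\varepsilon$ or $\rho$.*

*Proof.* Independence of $\eta$ follows from (a) and from (H) for the function $|c|$ on $Y\cap\{\rho<\varepsilon\}$. By (H) for $(\rho,|c|)$, decreasing $\varepsilon$ removes a collar when $\eta$ is small, so (c) applies. Given two gauges, choose small neighbourhoods
$$\{\rho<\varepsilon_1\}\subset\{\rho'<\varepsilon_2\}\subset\{\rho<\varepsilon_3\}\subset\{\rho'<\varepsilon_4\}.$$
These inclusions induce three maps of the groups $\mathcal H$. For small $\eta$, both compositions of two consecutive maps are isomorphisms. Hence all three maps are isomorphisms. □

We denote the resulting zeta-function, when it is defined, by $\zeta_Y$. It inherits property (b).

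LEMMA 3 *Let $Y\subset\mathbb C^{n+1}\times\mathbb C^*$ be the graph of $f$ over the part of a small ball where $PQ\neq0$. Then $\zeta_f^0=\zeta_Y$.*

*Proof.* For $X=X(\varepsilon,\delta,\eta)$ and $c=f$ we have $\widetilde X\cong\mathcal M\times\mathbb R$, and the deck transformation acts on $H_*(\widetilde X)$ as the monodromy. This action is unchanged when $X$ is replaced by a deformation retract.

Apply (H) to the map $(\varepsilon,\|(P,Q)\|,|c|)$ on $\{(x,c,\varepsilon):(x,c)\in Y,\ \|x\|\le\varepsilon\}$. For $\delta'<\delta<\psi_2(\varepsilon)$ and small $\eta$, it shows that $X(\varepsilon,\delta',\eta)$ is a deformation retract of $X(\varepsilon,\delta,\eta)$. So we may take $\delta=\varepsilon^N$. Then
$$X\cong Y\cap\{\rho\le\varepsilon,\ |c|=\eta\}\quad\text{for the gauge}\quad\rho=\max\big(\|x\|,\|(P,Q)\|^{1/N}\big).$$
By (H) for $(\rho,|c|)$, both this set and $X^\circ=Y(\rho,\varepsilon,\eta)$ deformation retract onto their part $\rho\le\varepsilon/2$.

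For almost all $\eta$, the set $X^\circ$ is a regular level of $|f|$, hence an oriented manifold of dimension $2n+1$. Poincaré duality $H_q(\widetilde{X^\circ})\cong H_c^{2n+1-q}(\widetilde{X^\circ})$ commutes with $h_*$ and gives the claim. □

## 3 Zeta-functions via dyadic cells

A *weight* is an integer covector with positive coordinates. Let $G=\sum g_ky^k$ be a non-zero holomorphic germ and $w$ a weight. Let $m(w,G)$ be the minimum of $(w,k)$ over the exponents with $g_k\neq0$. Let $G_w$ be the sum of the terms attaining it, and $\Delta(w,G)$ the convex hull of their exponents. The polytopes $\Delta(w,G)$ are the faces of the Newton diagram of $G$.

The set $A(G)$ of exponents of $G$ which are minimal for the coordinatewise order is finite (Dickson's lemma). Grouping the terms, we can write
$$G(y)=\sum_{k\in A(G)}y^ku_k(y),\qquad u_k\ \text{holomorphic},\quad u_k(0)=g_k.\tag{1}$$
All exponents of $G_w$ lie in $A(G)$, so there are only finitely many polynomials $G_w$.

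For a tuple $F=(F^1,\dots,F^p)$ of non-zero germs, put $F_w=(F^1_w,\dots,F^p_w)$. Let $Z(F)$ be the zero set of $F$ in $T$, taken near the origin unless $F$ is polynomial.

DEFINITION 3 The tuple $F$ is *non-degenerate* if $0$ is a regular value of $F_w:T\to\mathbb C^p$ for every weight $w$. A primitive weight $b$ is *essential* if the only covectors for which all components of $F_b$ are quasihomogeneous are the multiples of $b$.

The set $E(F)$ of essential weights is finite, since $F_b$ determines an essential $b$. For $p=1$ it consists of the primitive weights with $\dim\Delta(b,F)=l$. Note also that
$$(F_b)_w=F_{Nb+w}\quad\text{for large }N.\tag{2}$$

Let $F$ be non-degenerate and let $r\in\mathbb R_{>0}^{l+1}$. Divide the $j$-th factor of $T$ into the circles $|y_j|=2^{-i}r_j$, $i\in\mathbb Z$, and the open annuli between them. A *cell* is a product of such circles and annuli whose last factor is a circle. Cells are invariant under every $S_b$. The closure of a cell is a compact manifold with corners whose faces are cells. Up to the dilations $y\mapsto2^{-m}y$, $m\in\mathbb Z^{l+1}$, there are finitely many cells.

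For a cell $K$, the multiplication map $\mathbb R_{>0}^{l+1}\times K\to T$ is a submersion. There are countably many cells and finitely many manifolds $Z(F_w)$. So by Sard's theorem, for almost every $r$, all cells are transversal to all the $Z(F_w)$. Fix such an $r$. Then
$$0\ \text{is a regular value of}\ F_w|_K\ \text{for every weight}\ w\ \text{and every cell}\ K.\tag{3}$$
Write $\zeta(F,K)$ for $\zeta(Z(F)\cap K)$.

LEMMA 4 *For every cell $K$ in a sufficiently small neighbourhood of the origin,*
$$\zeta(F,K)=\prod_{b\in E(F)}\zeta(F_b,K),$$
*and all these zeta-functions are defined.*

*Proof.* Suppose this fails for cells $K_0,K_1,\dots$ tending to the origin. Passing to a subsequence, we have $K_i=2^{-m_i}K$ for one cell $K$, and all coordinates of $m_i$ tend to $+\infty$. Let $G$ run through the components of $F$ and of all the $F_b$, $b\in E(F)$. Passing to a subsequence again, we may assume that each of the finitely many integer sequences
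$$(m_i,k-k'),\qquad k,k'\in A(G),$$
is constant or tends to $\pm\infty$.

Put $w_i=m_i-m_0$, so that $K_i=2^{-w_i}K_0$. Each sequence $(w_i,k-k')$ is now zero or tends to $\pm\infty$. For large $i$, the $w_i$ are therefore weights which all order each set $A(G)$ in the same way. Let $w$ be one of these weights. By (1),
$$2^{m(w_i,G)}\,G(2^{-w_i}y)=\sum_{k\in A(G)}2^{m(w_i,G)-(w_i,k)}\,y^k\,u_k(2^{-w_i}y)\ \longrightarrow\ G_w(y),$$
uniformly with derivatives on compact sets.

Thus the dilation $2^{w_i}$, which preserves $\arg c$, maps $Z(F)\cap K_i$ onto the zero set in $K_0$ of a map $\Phi_i$, and $\Phi_i\to F_w$ in $C^1(\overline{K_0})$. Having $0$ as a regular value on every face of the compact manifold $\overline{K_0}$ is a $C^1$-open condition. By (3), for large $i$ it holds for all the maps $(1-\tau)F_w+\tau\Phi_i$, $0\le\tau\le1$. By Ehresmann's theorem their zero sets form a trivial family, face by face: one lifts $\partial/\partial\tau$ to a vector field tangent to the total zero set and to the faces. In view of (2), the same argument applies to each $F_b$. So for large $i$, property (a) gives
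$$\zeta(F,K_i)=\zeta(F_w,K_0),\qquad\zeta(F_b,K_i)=\zeta((F_b)_w,K_0),$$
where the right-hand sides are defined by Lemma 1.

If $w$ is not a multiple of $b$, then $Z((F_b)_w)\cap K_0$ is invariant under both $S_b$ and $S_w$, so $\zeta(F_b,K_i)=1$ by Lemma 1. If $w$ is a multiple of $b$, then $(F_b)_w=F_w$, so $\zeta(F_b,K_i)=\zeta(F,K_i)$. Finally, if $w$ is a multiple of no essential weight, then $F_w$ is quasihomogeneous for a second, independent integer covector, so $\zeta(F,K_i)=1$. In every case the statement holds for $K_i$, a contradiction. □

THEOREM 1 *For a non-degenerate tuple $F$,*
$$\zeta_{Z(F)}=\prod_{b\in E(F)}\big(1-t^{d(b)}\big)^{\chi(Z(F_b)/\mathbb C^*)},$$
*where $\mathbb C^*$ acts on $Z(F_b)$ with weight $b$.*

*Proof.* Take the gauge $\rho=\max_j|x_j|/r_j$, and take $\eta\ll\varepsilon\ll1$ such that $\varepsilon$ and $\eta/r_{l+1}$ are powers of $2$. Let $\mu$ be a sufficiently small power of $2$. By (H), the condition $\min_j|x_j|/r_j\le\mu$ defines a collar in $Z(F)(\rho,\varepsilon,\eta)$ and in each $Z(F_b)(\rho,\varepsilon,\eta)$. Removing these collars leaves the intersections of $Z(F)$ and $Z(F_b)$ with the set
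$$\{\mu<|x_j|/r_j<\varepsilon\ \text{ for all } j,\quad|c|=\eta\}.$$
This set is a finite union of cells near the origin. Properties (b), (c) and Lemma 4 give
$$\zeta_{Z(F)}=\prod_{b\in E(F)}\zeta_{Z(F_b)}.$$

To compute $\zeta_{Z(F_b)}$, use the gauge $\rho=\max_j|x_j|^{1/b_j}$ instead. The dilation $\lambda^b$ with $\lambda=\eta^{-1/d(b)}$ maps $Z(F_b)(\rho,\varepsilon,\eta)$ onto the part $\rho<\lambda\varepsilon$ of $X=Z(F_b)\cap\{|c|=1\}$. For small $\eta$ the rest of $X$ is a collar, by (H) for $1/\rho$. So $\zeta_{Z(F_b)}=\zeta(X)$, which is given by Lemma 1. Here $X/S_b=Z(F_b)/\mathbb C^*$ is a complex manifold, and therefore $\chi_c=\chi$. □

REMARKS. (1) Formulae of this kind were obtained by toric methods in [13], [6] and [9]. What we claim as new is the proof.

(2) The vanishing in Lemma 1 is the one which underlies A'Campo's formula. Approximation by face polynomials is the idea of Viro's patchworking and Mikhalkin's tropical localization [10], which Yamamoto [15] applied to monodromy. Dyadic boxes have been used in place of resolutions to estimate oscillatory integrals; see [4] and the references there.

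## 4 The formula in terms of Newton diagrams

The germ $f=P/Q$ is *non-degenerate with respect to its pair of Newton diagrams* if $P$, $Q$ and $(P,Q)$ are non-degenerate in the sense of Definition 3, on the torus $(\mathbb C^*)^{n+1}$. The diagrams need not meet the coordinate axes.

Let $\mathcal I\subset\{0,\dots,n\}$ have $l\ge1$ elements. Let $P^{\mathcal I}$ and $Q^{\mathcal I}$ be obtained from $P$ and $Q$ by setting $x_i=0$ for $i\notin\mathcal I$. If one of them is identically zero, put $E_{\mathcal I}=\emptyset$. Otherwise, for a weight $a$ on $\mathbb R^{\mathcal I}$, put
$$\Delta_1=\Delta(a,P^{\mathcal I}),\qquad\Delta_2=\Delta(a,Q^{\mathcal I}),\qquad d_a=m(a,P^{\mathcal I})-m(a,Q^{\mathcal I}),$$
and let $E_{\mathcal I}$ be the set of primitive weights $a$ with $\dim(\Delta_1+\Delta_2)=l-1$. For $a\in E_{\mathcal I}$ put
$$V_a=\sum_{s=0}^{l-1}V_{l-1}(\underbrace{\Delta_1,\dots,\Delta_1}_{s},\underbrace{\Delta_2,\dots,\Delta_2}_{l-1-s}).$$
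Volumes and mixed volumes in a rational subspace are normalized so that a fundamental parallelepiped of its integer lattice has volume $1$. In dimension zero the volume is $1$.

We need the formula of Kouchnirenko and Khovanskii for a hypersurface ([8], [7]).

**(K)** *Let $g$ be a Laurent polynomial on $(\mathbb C^*)^l$ with an $l$-dimensional Newton polytope $\Delta$. Suppose that for every face of $\Delta$, including $\Delta$ itself, the sum of the terms of $g$ on that face has $0$ as a regular value. Then $\chi(\{g=0\})=(-1)^{l-1}\,l!\,\mathrm{Vol}_l(\Delta)$.*

THEOREM 2 ([5], Theorem 3) *If $f=P/Q$ is non-degenerate with respect to its pair of Newton diagrams, then*
$$\zeta_f^0(t)=\prod_{\mathcal I\ne\emptyset}\ \prod_{a\in E_{\mathcal I}:\ d_a>0}\big(1-t^{d_a}\big)^{(-1)^{l-1}(l-1)!\,V_a},$$
$$\zeta_f^\infty(t)=\prod_{\mathcal I\ne\emptyset}\ \prod_{a\in E_{\mathcal I}:\ d_a<0}\big(1-t^{-d_a}\big)^{(-1)^{l-1}(l-1)!\,V_a},$$
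*where $l=\#\mathcal I$.*

*Proof.* The $\infty$-monodromy of $P/Q$ is the $0$-monodromy of $Q/P$, up to the direction of the loop. Reversing the loop replaces the zeros and poles of a zeta-function by their inverses, which does not change a product of factors $(1-t^d)^{\pm1}$. So it suffices to prove the first formula.

Let $Y_{\mathcal I}$ be the part of the graph $Y$ on which $x_i\ne0$ exactly for $i\in\mathcal I$. By Lemma 3 and (b), it suffices to show that $\zeta_{Y_{\mathcal I}}$ is the factor indexed by $\mathcal I$. If $P^{\mathcal I}\equiv0$ or $Q^{\mathcal I}\equiv0$, in particular if $\mathcal I=\emptyset$, then $Y_{\mathcal I}$ is empty.

Fix any other $\mathcal I$. Extend a weight $a$ on $\mathbb R^{\mathcal I}$ to a weight $\hat a$ by giving very large values to the remaining coordinates. Then $P_{\hat a}=(P^{\mathcal I})_a$ and $Q_{\hat a}=(Q^{\mathcal I})_a$. Hence $P^{\mathcal I}$, $Q^{\mathcal I}$ and their pair are non-degenerate. From now on we write $P,Q$ for $P^{\mathcal I},Q^{\mathcal I}$. In the torus $T$ with coordinates $(x,c)$ we have
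$$Y_{\mathcal I}=Z(F)\setminus Z(P,Q),\qquad F=P-cQ.$$
The pair $(P,Q)$ does not involve $c$, so it has no essential weights. Theorem 1 gives $\zeta_{Z(P,Q)}=1$, and it remains to compute $\zeta_{Z(F)}$.

For a weight $b=(a,d)$, the polynomial $F_b$ is $P_a$ if $d>d_a$, is $-cQ_a$ if $d<d_a$, and is $P_a-cQ_a$ if $d=d_a$. The first two have no critical zeros in $T$. At a critical zero of the third we would have $Q_a=0$, $P_a=0$ and $dP_a=c\,dQ_a$, contrary to the non-degeneracy of the pair. So $F$ is non-degenerate.

The face $\Delta(b,F)$ can have dimension $l$ only in the third case. It is then the convex hull of $\Delta_1\times\{0\}$ and $\Delta_2\times\{1\}$, and its dimension is $1+\dim(\Delta_1+\Delta_2)$. Since $d_a$ is an integer combination of the coordinates of $a$, the covector $(a,d_a)$ is primitive exactly when $a$ is. Therefore
$$E(F)=\{(a,d_a):\ a\in E_{\mathcal I},\ d_a>0\}.$$

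For $b\in E(F)$, divide $F_b$ by one of its monomials. The result is a Laurent polynomial on the $l$-dimensional torus $T/\mathbb C^*$, whose Newton polytope is a translate of $\Delta(b,F)$. Up to that monomial, its face polynomials are the $(F_b)_w$, so by (2) it satisfies the hypothesis of (K). The sections of $\Delta(b,F)$ between the adjacent lattice levels $0$ and $1$ of the last coordinate are the polytopes $(1-u)\Delta_1+u\Delta_2$. Hence
$$\chi(Z(F_b)/\mathbb C^*)=(-1)^{l-1}\,l!\int_0^1\mathrm{Vol}_{l-1}\big((1-u)\Delta_1+u\Delta_2\big)\,du=(-1)^{l-1}(l-1)!\,V_a.$$
The last equality, noted in [6], follows by expanding the integrand in mixed volumes and using
$$\binom{l-1}{s}\int_0^1(1-u)^su^{l-1-s}\,du=\frac1l.$$
Theorem 1 now gives the required value of $\zeta_{Z(F)}$. □

## 5 Examples

**Example 1.** Take the germ $f=(x^3-xy)/y$ from [5]. On each coordinate axis one of $P$ and $Q$ vanishes identically, so only the two-dimensional torus contributes. The polynomial $F=x^3-xy-cy$ has the single essential weight $b=(1,2,1)$. Setting $x=1$ identifies $Z(F)/\mathbb C^*$ with the curve $y(1+c)=1$ in $(\mathbb C^*)^2$, a sphere with three punctures. Thus $\zeta_f^0(t)=(1-t)^{-1}$, in agreement with the direct computation in [5].

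**Example 2.** Non-degeneracy must include the conditions on $P$ and $Q$ separately, which the proof in [5] also uses. For $f=(x-y)^2/x$, the condition on the pair $(P,Q)$ holds vacuously. The $0$-Milnor fibre is a punctured disc with coordinate $x-y$, and $\zeta_f^0(t)=1$. The product in Theorem 2, however, is $(1-t)(1-t)^{-2}$.
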